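# Quintic Cremona symmetry, splitting types, and the resolution of nine general fat points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the graded Betti numbers of every fat point ideal supported at nine general points of the plane. For any number of generic points, we determine the splitting type of the cotangent bundle of the plane on every exceptional curve of the blow-up. We prove the Betti number conjecture and the semi-adjoint conjecture of Gimigliano, Harbourne and Idà. The proofs use the invariance of the pulled-back cotangent bundle, up to a twist, under the quintic Cremona transformation.

## 1. Introduction

### 1.1. Setting

Let $k$ be an algebraically closed field of any characteristic. Let $p_1,\dots,p_r\in\mathbb P^2$ be *generic* points, meaning that their affine coordinates are algebraically independent over the prime field. We assume $r\ge 6$, adding points of multiplicity zero if necessary.

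Let $\pi:X\to\mathbb P^2$ be the blow-up of the points, with line class $L$, exceptional curves $E_i$ and canonical class $K$. We write
$$F=(t;m_1,\dots,m_r)=tL-\sum m_iE_i,\qquad \delta(F)=-K\cdot F=3t-\sum m_i .$$
Exponents in such a vector denote repetition. An *exceptional curve* is a smooth rational curve of self-intersection $-1$.

Put $V=\pi^*(\Omega_{\mathbb P^2}(1))$, and let
$$\mu_F:H^0(F)\otimes H^0(L)\to H^0(F+L)$$
be multiplication. The Euler sequence
$$0\to V\to \mathcal O_X^{3}\to\mathcal O_X(L)\to0 \tag{1}$$
shows that the number of linear syzygies of $H^0(F)$ is
$$\kappa(F):=\dim\ker\mu_F=h^0(V(F)).$$

For a fat point ideal $I=\bigcap I(p_i)^{m_i}$, put $F_t=(t;m_1,\dots,m_r)$ and $h(t)=\dim I_t=h^0(F_t)$. The minimal free resolution is $0\to\bigoplus R(-t)^{s_t}\to\bigoplus R(-t)^{g_t}\to I\to 0$, where $R=k[x_0,x_1,x_2]$ and
$$g_{t+1}=\dim\operatorname{cok}\mu_{F_t}=h(t+1)-3h(t)+\kappa(F_t),\qquad s_t=g_t-\Delta^3h(t). \tag{2}$$
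Here $\Delta h(t)=h(t)-h(t-1)$.

The function $h$ is predicted by the Segre–Harbourne–Gimigliano–Hirschowitz conjecture, which we use in the form of [GHI1, Conjecture 2.2.1].

> **(SHGH)** Every irreducible curve on $X$ of negative self-intersection is exceptional, and $h^1(H)=0$ for every effective nef class $H$.

For $r\le9$ this is a theorem, and there is a numerical algorithm for $h^0(F)$ [Na, H1].

For a smooth rational curve $C\subset X$ of degree $d=C\cdot L$, write
$$V|_C\cong\mathcal O(-a_C)\oplus\mathcal O(-b_C),\qquad 0\le a_C\le b_C,\quad a_C+b_C=d.$$
The pair $(a_C,b_C)$ is the *splitting type*, and $\gamma_C=b_C-a_C$ is the *gap*.

### 1.2. Previous results

**Resolutions.** For arbitrary multiplicities, the Betti numbers were found for at most five points by Catalisano, for six by Fitchett, for seven by Harbourne, and for eight by Fitchett, Harbourne and Holay (see [FHH] and its references). For nine points there are partial results, including the case of equal multiplicities [H2]. Results for more points mainly concern nearly equal multiplicities [HHF] or multiplicities at most three [BI].

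**Splitting types.** Ascenzi [As] showed that $\gamma_C=|2m-d|$ if the plane curve has a point of multiplicity $m\ge(d-1)/2$. Gimigliano, Harbourne and Idà asked for the gap of every smooth rational curve on $X$ [GHI2, Problem 2]; see also [BGI, §4.2]. They solved this problem for $r\le7$. For $r=9$ they proved that an exceptional curve of even degree with all multiplicities odd has gap at least $2$. Their *semi-adjoint conjecture* [GHI2, Conjecture 1] says that this gap is exactly $2$, and that all other exceptional curves have gap at most $1$.

**The Betti number conjecture.** Assuming (SHGH), and refining work of Fitchett, the same authors bounded $g_{t+1}$ in terms of splitting types, for every $t$ greater than the initial degree $\alpha$ of $I$. They conjectured that the bound is always attained [GHI1, Conjecture 1.2.2], and proved this in a range of cases.

### 1.3. New results

Call $F=(t;m_1,\dots,m_r)$ *reduced* if $m_1\ge\dots\ge m_r\ge0$ and either $2m_1\ge t$ or $m_1+\dots+m_6<2t$. Consider the following procedure.

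1. Replace the negative $m_i$ by $0$, and sort the $m_i$ in decreasing order. Stop if the class is reduced.
2. Put $e=m_1+\dots+m_6-2t+1$. Replace the class by
$$(t-2e;\ m_1-e,\dots,m_6-e,\ m_7,\dots,m_r)$$
and return to step 1.

Step 2 is applied only when $t>0$, and it lowers $t$, so the procedure stops.

**Theorem A.** *The procedure preserves $\kappa$. Let $F$ be reduced.*

*(a) If $2m_1<t$ and $\delta(F)\ge2$, then*
$$\kappa(F)=t(t+2)-\sum m_i(m_i+1).$$
*For $r\le 9$, the condition $\delta(F)\ge2$ follows from the other hypotheses.*

*(b) If $2m_1\ge t$ and (SHGH) holds on $X$, as it does for $r\le9$, then*
$$\kappa(F)=h^0(F-L+E_1)+h^0(F-E_1).$$

*Together with (2), this determines unconditionally all graded Betti numbers of every fat point ideal supported at nine generic points.*

For fixed multiplicities only finitely many degrees matter. By semicontinuity, the same Betti numbers therefore occur on a dense open subset of $(\mathbb P^2)^9$ over any algebraically closed field.

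**Theorem B.** *Let $r$ be arbitrary, and let $C\subset X$ be a smooth rational curve of class $(d;n_1,\dots,n_r)$ with $C^2\ge-1$. Sort the $n_i$ in decreasing order. As long as $e=n_1+\dots+n_6-2d$ is positive, replace the vector by*
$$(d-2e;\ n_1-e,\dots,n_6-e,\ n_7,\dots,n_r)$$
*and sort again. This stops at a vector $(d^*;n_1^*,\dots,n_r^*)$, and*
$$\gamma_C=|2n_1^*-d^*|,$$
*except that $\gamma_C=0$ if the final vector is $(2;0,\dots,0)$.*

In characteristic zero every smooth rational curve on $X$ has $C^2\ge-1$ [dF], so Theorem B solves [GHI2, Problem 2] completely. It covers all exceptional curves in every characteristic.

**Theorem C (the semi-adjoint conjecture).** *Let $r=9$ and let $C$ be an exceptional curve. If its degree is even and all nine multiplicities are odd, then $\gamma_C=2$. Otherwise $\gamma_C\le1$.*

Throughout, $\binom n2=0$ for $n<2$.

**Theorem D.** *Let $r$ be arbitrary. Let $F=L+H+\sum_j c_jC_j$, where $H\cdot L\ge0$, $h^1(H)=0$, $c_j\ge0$, and the $C_j$ are pairwise disjoint exceptional curves with $H\cdot C_j=0$. If $C_j$ has degree $d_j$ and splitting type $(a_j,b_j)$, then*
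$$\dim\operatorname{cok}\mu_F=\sum_j\left[\binom{c_j-a_j}2+\binom{c_j-b_j}2-3\binom{c_j-d_j}2+\binom{c_j-2d_j}2\right]. \tag{3}$$
*Consequently the Betti number conjecture [GHI1, Conjecture 1.2.2] is true.*

Formula (3) is unconditional. By Theorems B and D, (SHGH) alone gives a numerical determination of $g_t$ for all $t\ne\alpha+1$, for any number of points. Section 5 also settles [GHI2, Conjecture 2].

For $r\ge10$ we do not prove (SHGH), and Theorem A does not evaluate reduced classes with $2m_1<t$ and $\delta(F)\le1$.

### 1.4. The method

The starting point is an idea of Ramos and Simis [RS]. They halve a homaloidal type $L'=(2s-1;2\boldsymbol\mu)$ with even multiplicities, obtaining the *sub-homaloidal* type $(s;\boldsymbol\mu)=(L+L')/2$. They study its syzygies with arithmetic Cremona transformations and Harbourne's plus/minus criterion.

Here the halved type serves as a twist relating the cotangent bundles of two plane models of $X$. This works for the subgroup of the Weyl group generated by permutations and the quintic transformation $(5;2^6)$. An inequality modelled on Noether's shows that this subgroup suffices to reach the ranges where the arguments of Ascenzi and Harbourne apply.

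## 2. Preliminaries

We use Riemann–Roch, $\chi(P)=1+(P^2+\delta(P))/2$. By Serre duality, $h^2(P)=0$ whenever $P\cdot L\ge-2$.

The reflection in a class $\rho$ with $\rho^2=-2$ is $P\mapsto P+(P\cdot\rho)\rho$. The Weyl group $W$ is generated by the permutations of the $E_i$ and the reflection in $L-E_1-E_2-E_3$. It preserves $K$ and the intersection form. We use the following classical facts [Na].

- For each $w\in W$ there is a morphism $\pi_w:X\to\mathbb P^2$ with line class $wL$ and exceptional curves $wE_1,\dots,wE_r$. In suitable coordinates it is the blow-up of $r$ generic points.
- The classes of exceptional curves form the orbit $WE_r$.

In the model $\pi_w$, a class $P$ has the numerical vector of $w^{-1}P$. Any two generic $r$-tuples are conjugate under an automorphism of $k$. Thus $h^i$ and $\kappa$, computed in any such model, depend only on the numerical vector in that model. In particular, $h^i(wP)=h^i(P)$.

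Call $P$ *E-nef* if $P\cdot C\ge0$ for every exceptional curve $C$. Call $P=(t;m_1,\dots,m_r)$ *standard* if $m_1\ge\dots\ge m_r\ge0$ and $t\ge m_1+m_2+m_3$. The following lemma is essentially due to Harbourne [H1].

**Lemma 2.1.** *If $P$ is E-nef or standard, and $\delta(P)\ge0$, then $h^1(P)=0$.*

*Proof.* An E-nef class has $m_i\ge0$ and $t\ge m_1+m_2\ge0$. A sorted class of least degree in its $W$-orbit is therefore standard. So assume that $P$ is standard.

By semicontinuity, after enlarging $k$, it suffices to prove the vanishing for points on a smooth cubic $\Gamma$ such that $\mathcal O_\Gamma(1)$ and the points are $\mathbb Z$-independent in $\operatorname{Pic}\Gamma$. We use induction on $t$, blowing up only the $q$ points of positive multiplicity.

If $q\le2$, the vanishing follows from $t\ge m_1+m_2$ by counting monomials. If $q\ge3$, then $P-\Gamma=(t-3;m_1-1,\dots,m_q-1)$ is standard, where $\Gamma$ now denotes the strict transform. Also
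$$\delta(P-\Gamma)=\delta(P)+q-9\ge0.$$
This is clear for $q\ge9$. For $q\le9$ it holds because every standard class on at most nine points has $\delta\ge0$. By induction, $h^1(P-\Gamma)=0$. The bundle $\mathcal O_\Gamma(P)$ is nontrivial of nonnegative degree, so its $H^1$ also vanishes. Hence $h^1(P)=0$. ∎

Put
$$\beta=2E_1-L,\qquad\text{so that}\qquad (t;m_1,\dots,m_r)\cdot\beta=2m_1-t .$$
We have $\beta^2=-3$ and $\delta(\beta)=-1$, so $\chi(\beta)=-1$. Since $\beta\cdot L=-1$, both $h^0(\beta)$ and $h^2(\beta)$ vanish. Therefore $h^1(\beta)=1$.

**Lemma 2.2.** *Up to isomorphism, $V(E_1)$ is the unique bundle that is a nonsplit extension*
$$0\to\mathcal O(\beta)\to V(E_1)\to\mathcal O\to0. \tag{4}$$

*Proof.* Choose coordinates with $p_1=\{x_0=x_1=0\}$. The map $(x_0,x_1):\mathcal O^2\to\mathcal O(L)$ has image $\mathcal O(L-E_1)$ and kernel $\mathcal O(E_1-L)$. Comparing it with (1), the snake lemma gives the well-known sequence
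$$0\to\mathcal O(E_1-L)\to V\to\mathcal O(-E_1)\to0. \tag{5}$$
It does not split, because $V|_{E_1}$ is trivial while the outer terms have degrees $-1$ and $1$ on $E_1$. Twisting by $E_1$ gives (4). Uniqueness follows from $h^1(\beta)=1$. ∎

## 3. The quintic symmetry

Let $Q=2L-E_1-\dots-E_6$, and let $\sigma$ be the reflection in $Q$. The class $Q$ is the image of $L-E_1-E_2-E_3$ under the reflection in $L-E_4-E_5-E_6$, so $\sigma\in W$. We have
$$\sigma L=L+2Q=(5;2^6),\qquad \sigma E_1=E_1+Q,\qquad \sigma\beta=\beta .$$

Let $G\subset W$ be generated by $\sigma$ and all permutations. Let $G_1\subset G$ be generated by $\sigma$ and the permutations of $E_2,\dots,E_r$. The group $G_1$ fixes $\beta$. Write $V_w=\pi_w^*(\Omega_{\mathbb P^2}(1))$.

**Proposition 3.1.** *For $w\in G$, the class $\tau_w=(wL-L)/2$ is integral, and $V\cong V_w(\tau_w)$.*

*Proof.* We use induction on the length of $w$ as a word in the generators. Multiplying $w$ on the right by a permutation changes neither $wL$ nor $V_w$.

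Since $w\sigma\beta=w\beta$, Lemma 2.2 in the two models $\pi_w$ and $\pi_{w\sigma}$ gives
$$V_w(wE_1)\cong V_{w\sigma}(w\sigma E_1)=V_{w\sigma}(wE_1+wQ).$$
Thus $V_w\cong V_{w\sigma}(wQ)$. Also $\tau_{w\sigma}=\tau_w+wQ$, which completes the induction. ∎

In terms of the sub-homaloidal class $S=(L+wL)/2$, the proposition reads $V(S)\cong V_w(wL)$. In particular $\kappa(S)=3$, the number of linear syzygies found in [RS] for the types studied there. For $r=6$, the isomorphism is also an instance of the uniqueness of exceptional bundles with given invariants on a del Pezzo surface [Go].

**Corollary 3.2.** *The procedure preceding Theorem A preserves $\kappa$.*

*Proof.* Permutations preserve $\kappa$. If $m_i<0$, then $V(F)|_{E_i}\cong\mathcal O(m_i)^2$ has no sections, so $\kappa(F)=\kappa(F-E_i)$. This justifies step 1.

By Proposition 3.1, $V(F)\cong V_\sigma(F+Q)$. Hence
$$\kappa(F)=\kappa(\sigma(F+Q))=\kappa\bigl(F-(1-F\cdot Q)Q\bigr).$$
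This is step 2, because $e=1-F\cdot Q$. ∎

## 4. An inequality of Noether type

Call $(t;m_1,\dots,m_r)$ *dominant* if
$$m_1\ge\dots\ge m_r\qquad\text{and}\qquad m_1+\dots+m_6\le2t.$$
Equivalently, it meets $Q$ and all the classes $E_i-E_{i+1}$ nonnegatively.

**Lemma 4.1.** *Let $D$ be an effective class.*

*(a) Repeatedly sorting, and applying $\sigma$ when the intersection with $Q$ is negative, leads to a dominant class $D^*\in GD$. Every dominant $P$ satisfies $P\cdot D\ge P\cdot D^*$.*

*(b) Some class $(d;n_1,\dots,n_r)$ in $G_1D$ has $n_2\ge\dots\ge n_r$ and meets $Q$ nonnegatively.*

*In particular, a dominant class is E-nef if it meets every dominant exceptional class nonnegatively.*

*Proof.* Sort by adjacent transpositions. Each step then replaces $D$ by $D+(D\cdot\rho)\rho$, where $\rho$ is $Q$ or some $E_i-E_{i+1}$, and $D\cdot\rho<0$. This does not increase $P\cdot D$. Steps with $\rho=Q$ lower the degree, which stays nonnegative because $W$ preserves effectivity. So the process stops. For (b), run the same process without $\rho=E_1-E_2$. ∎

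**Lemma 4.2.** *Let $C=(d;n_1,\dots,n_r)$ be dominant, and put $y=n_6$. Let $P=(t;m_1,\dots,m_r)$ satisfy $0\le m_i\le M$ for all $i$, where $M$ is a real number. Then*
$$P\cdot C\ \ge\ (t-2M)(d-3y)+y\,\delta(P). \tag{6}$$

*Proof.* We have $n_i-y\ge0$ for $i\le6$ and $n_i-y\le0$ for $i>6$. Therefore
$$\begin{aligned}\sum m_in_i&=y\sum m_i+\sum m_i(n_i-y)\\ &\le y\sum m_i+M\sum_{i\le6}(n_i-y)\\ &\le y(3t-\delta(P))+M(2d-6y).\end{aligned}$$
Subtracting from $td$ gives (6). ∎

**Proposition 4.3.** *Let $C$ be a smooth rational curve with $C^2\ge-1$ whose class $(d;n_1,\dots,n_r)$ is dominant.*

*(a) If $C$ is exceptional, then either $C=E_r$ and $C\cdot\beta=0$, or $d>0$ and $C\cdot\beta\ge1$.*

*(b) In general, either $C\cdot\beta\ge-1$ or $C$ has class $2L$.*

*Proof.* If $d=0$, then $C$ is one of the $E_i$, and dominance forces $C=E_r$. So let $d>0$, in which case all $n_i\ge0$. There is nothing to prove if $2n_1>d$, so suppose that $2n_1\le d$.

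By adjunction, $\delta(C)=C^2+2\ge1$. Inequality (6) with $P=C$ and $M=d/2$ gives
$$C^2\ge n_6(C^2+2).$$
This forces $n_6=0$ and $C^2\ge0$, which proves (a).

Since $n_6=0$, we have $\sum n_i\le2d$. If $n_1=0$, the genus formula shows that $C$ has class $L$ or $2L$, and $L\cdot\beta=-1$. If $1\le n_1\le(d-2)/2$, the genus formula gives
$$(d-1)(d-2)=\sum n_i(n_i-1)\le2d(n_1-1)\le d(d-4),$$
which is impossible. This proves (b). ∎

## 5. Splitting types

**Proof of Theorem B.** The procedure is that of Lemma 4.1(a). It stops at a dominant class $w^{-1}C$ with $w\in G$. This is the numerical vector of $C$ in the model $\pi_w$. By Proposition 3.1, $V$ and $V_w$ have the same gap on $C$. So we may assume that $C$ is dominant.

Restricting (5) to $C$ gives
$$0\to\mathcal O(n_1-d)\to V|_C\to\mathcal O(-n_1)\to0 .$$
The extension class lies in $H^1(\mathbb P^1,\mathcal O(2n_1-d))$. If $2n_1-d\ge-1$, the sequence splits and $\gamma_C=|2n_1-d|$.

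By Proposition 4.3, the only other case is a smooth conic of class $2L$. There $V|_C$ has degree $-2$, and it has no sections by (1). So $V|_C\cong\mathcal O(-1)^2$. ∎

For example, on eleven points,
$$(19;7^7,4,1^3)\to(11;7,4,3^6,1^3)\to(9;6,3^3,2^4,1^3)\to(7;5,2^5,1^5)\to(5;4,1^{10}).$$
This exceptional curve of degree $19$ therefore has gap $3$ and splitting type $(8,11)$.

**Proof of Theorem C.** We first list the dominant exceptional classes for $r=9$. Let $C\ne E_9$ be one. Put $y=n_6\ge0$ and $u=d-3y$. Dominance gives $u\ge0$. Since $\sum n_i=3d-1$,
$$3u-1=\sum_{i\le9}(n_i-y)\le\sum_{i\le6}(n_i-y)\le2u. \tag{7}$$
Thus $u\le1$. If $u=0$, then $n_1=y$ and $C\cdot\beta=-y\le0$, contrary to Proposition 4.3(a).

So $u=1$, and equality holds throughout (7). The numbers $n_i-y$ are therefore all nonnegative, with sum $2$. The equation $\sum n_i^2=d^2+1$ becomes
$$\sum(n_i-y)^2=2y+2.$$
The left side is $2$ or $4$. The dominant exceptional classes are therefore among
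$$E_9,\qquad(1;1^2,0^7),\qquad(4;3,1^8),$$
for which Theorem B gives gaps $0$, $1$ and $2$.

If a class has even degree and all multiplicities odd, its intersection with $Q$ is even, so its image under $\sigma$ has the same property. The property is therefore constant on $G$-orbits. Of the three classes, only the last has it. The theorem follows. ∎

The next proposition extends a splitting on an exceptional curve to a filtration on the whole surface.

**Proposition 5.1.** *For every exceptional curve $C$ there is an exact sequence of vector bundles*
$$0\to\mathcal O(-A)\to V\to\mathcal O(A-L)\to0 \tag{8}$$
*in which $A$ is nef and*
$$A\cdot C=a_C,\qquad\delta(A)=2,\qquad h^1(A)=0,\qquad\kappa(A)=1.$$
*The sequence splits on every thickening $cC$ with $c\ge1$.*

*Proof.* Choose $w\in G$ with $w^{-1}C$ dominant, and put
$$A=\tfrac12(L+wL)-wE_1.$$
Sequence (5) in the model $\pi_w$, twisted by $\tau_w$, is (8). We have $L-2A=w\beta$, and $w\beta\cdot C\ge0$ by Proposition 4.3(a).

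The obstruction to splitting (8) on $cC$ lies in $H^1(\mathcal O_{cC}(w\beta))$. The sheaf $\mathcal O_{cC}(w\beta)$ has a filtration whose quotients are line bundles on $C$ of degrees $w\beta\cdot C+i$, for $0\le i<c$. These degrees are nonnegative, so the obstruction vanishes. Taking $c=1$ and using $(L-2A)\cdot C\ge0$ gives $a_C=A\cdot C$.

Clearly $\delta(A)=2$. The bundle $\mathcal O(A)$ is a quotient of the globally generated bundle $V^\vee$, so $A$ is nef. Lemma 2.1 gives $h^1(A)=0$. Finally, $V(A)\cong V_w(wL-wE_1)$, so $\kappa(A)=\kappa(L-E_1)=1$. ∎

Conjecture 2 of [GHI2] asserts that, for every exceptional curve $C$,
$$a_C=\min\{A\cdot C:\ \delta(A)=2,\ h^1(A)=0,\ \kappa(A)=1\}. \tag{9}$$
Proposition 5.1 shows that $a_C$ always belongs to this set. Whether it is the minimum depends on $r$.

**Proposition 5.2.** *Formula (9) holds for $6\le r\le9$. It fails for $r=12$.*

*Proof.* Let $r\le9$, and let $\Gamma\in|-K|$ be smooth. We first show, as in [FHH], that $\delta(P)\le1$ implies $\kappa(P)=0$. In this case $h^0(\mathcal O_\Gamma(P))\le1$. No nonzero linear form vanishes on $\Gamma$, so (1) gives $H^0(V(P)|_\Gamma)=0$. Hence $\kappa(P)=\kappa(P-\Gamma)$. Since $\delta(P-\Gamma)\le\delta(P)$, we can repeat this until the degree is negative.

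Now suppose that $\delta(A)=2$ and $A\cdot C<a_C$. Then $V(A)|_C$ has no sections, so $\kappa(A)=\kappa(A-C)=0$. This proves (9).

For $r=12$, take $A=(9;4^3,3^2,1^7)$ and the conic $C=(2;1^5,0^7)$. Then $\delta(A)=2$ and $A\cdot C=0<1=a_C$. Two quadratic transformations carry $A$ to the standard class $(5;2^2,1^9,0)$, so $h^1(A)=0$.

By Corollary 3.2, $\kappa(A)=\kappa(P)$ for $P=(5;2^3,1^8,0)$. The class $P-L+E_1$ is $W$-equivalent to $(3;1^{10},0^2)$, which has no cohomology. The class $P-E_1$ is $W$-equivalent to $(3;1^9,0^3)$, which has $h^0=1$. Sequence (5) gives $\kappa(A)=1$. ∎

## 6. The Betti number conjecture

**Lemma 6.1.** *Let $C$ be exceptional, let $c\ge1$, and let $P$ be a class with $P\cdot C=q-c$, where $q\ge0$. Then $h^1(\mathcal O_{cC}(P))=\binom{c-q}2$.*

*Proof.* For $0\le i<c$ there is an exact sequence
$$0\to\mathcal O_{\mathbb P^1}(q-c+i)\to\mathcal O_{(i+1)C}(P)\to\mathcal O_{iC}(P)\to0 .$$
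If the left term has nonzero $H^1$, then the left terms for all smaller $i$ have negative degree, so the right term has no sections. Thus all connecting maps vanish, and
$$h^1(\mathcal O_{cC}(P))=\sum_{n=q-c}^{q-1}h^1(\mathcal O_{\mathbb P^1}(n))=\binom{c-q}2.\qquad\blacksquare$$

**Proof of Theorem D.** We reduce to the thickened curves, following the idea of Fitchett recalled in [GHI1, Proposition 3.1].

Restriction to a general line shows that $H+L$ and $H+2L$ have no higher cohomology. Since $V^\vee\cong V(L)$, the dual of (1) gives
$$0\to\mathcal O(H-L)\to\mathcal O(H)^3\to V(H+L)\to0 .$$
Here $h^1(H)=h^2(H)=h^2(H-L)=0$, so $V(H+L)$ has no higher cohomology either. Consequently, for each $U\in\{\mathcal O,\mathcal O(L),V\}$,
$$H^1(U(F))\cong\bigoplus_jH^1\bigl(U(F)|_{c_jC_j}\bigr),\qquad H^2(U(F))=0 .$$

We have $F\cdot C_j=d_j-c_j$. By Proposition 5.1, $V(F)|_{c_jC_j}$ is a direct sum of two line bundles restricted from $X$. Their degrees on $C_j$ are $b_j-c_j$ and $a_j-c_j$. Lemma 6.1 gives
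$$h^1(V(F))=\sum_j\left[\binom{c_j-a_j}2+\binom{c_j-b_j}2\right],$$
$$h^1(F)=\sum_j\binom{c_j-d_j}2,\qquad h^1(F+L)=\sum_j\binom{c_j-2d_j}2 .$$
Formula (3) now follows from the exact sequence
$$0\to\operatorname{cok}\mu_F\to H^1(V(F))\to H^1(F)^3\to H^1(F+L)\to0 .$$

It remains to compare (3) with the conjecture, whose hypotheses are (SHGH) and $t>\alpha$. Under these hypotheses, the proof of [GHI1, Theorem 2.2.2] gives a decomposition
$$F_{t-1}=H+\sum c_jC_j,$$
where $H$ is effective and nef, and the $C_j$ are disjoint exceptional curves orthogonal to $H$. It also shows that $C_j$ occurs in the fixed parts of $|F_{t-1}|$, $|F_t|$ and $|F_{t+1}|$ with multiplicities
$$c_j,\qquad c_j'=\max(0,c_j-d_j),\qquad c_j''=\max(0,c_j-2d_j).$$
By (SHGH), $h^1(H)=0$, so (3) applies to $F_t$.

The conjecture states that $\dim\operatorname{cok}\mu_{F_t}$ is the sum over $j$ of
$$d(c'-c'')-\binom{c'-c''}2+\binom{c-c'-a}2+\binom{c-c'-b}2, \tag{10}$$
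where we have dropped the index $j$. Use $a+b=d$ and the identity $\binom{u+v}2=\binom u2+\binom v2+uv$ for $u,v\ge0$. Both (10) and the summand of (3) then equal
$$\begin{cases}\binom{c-a}2+\binom{c-b}2,&c\le d,\\[2pt] \binom a2+\binom b2+d(c-d)-\binom{c-d}2,&d\le c\le2d,\\[2pt] \binom a2+\binom b2+\binom{d+1}2,&c\ge2d.\end{cases}$$
This proves the conjecture. ∎

In particular, taking $H=0$ gives
$$\dim\operatorname{cok}\mu_{L+cC}=\binom{c-a_C}2+\binom{c-b_C}2\qquad(0\le c\le C\cdot L)$$
for every exceptional curve $C$. This answers [GHI1, Problem 3.2] unconditionally.

## 7. Proof of Theorem A

Corollary 3.2 shows that the procedure preserves $\kappa$. Let $F$ be reduced, and put
$$F^+=F-E_1,\qquad F^-=F-L+E_1=F^++\beta .$$
Twisting (5) by $F$ gives
$$0\to\mathcal O(F^-)\to V(F)\to\mathcal O(F^+)\to0. \tag{11}$$
This is the sequence behind Harbourne's plus/minus criterion [H2, HHF].

### 7.1. Part (a)

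Here $2m_1\le t-1$ and $F\cdot Q\ge1$. Since $6m_6\le2t-1$, we have $3m_6\le t-1$. If $r\le9$, it follows that
$$\sum m_i\le(2t-1)+3m_6\le3t-2.$$
So $\delta(F)\ge2$ is automatic for $r\le 9$.

Now let $r$ be arbitrary and assume $\delta(F)\ge2$. We show that $h^1(F^+)=h^1(F^-)=0$.

*The class $F^+$.* This class is dominant, with $\delta(F^+)\ge1$ and $F^+\cdot E_r\ge0$. Let $C=(d;n_1,\dots,n_r)$ be a dominant exceptional class with $d>0$. Inequality (6) with $P=F$ and $M=(t-1)/2$ gives $F\cdot C\ge d-n_6$. Hence
$$F^+\cdot C\ge d-n_1-n_6=C\cdot(L-E_1-E_6)\ge0 .$$
The last inequality holds because $L-E_1-E_6$ is an exceptional curve that is not dominant, and so differs from $C$. By Lemma 4.1, $F^+$ is E-nef. By Lemma 2.1, $h^1(F^+)=0$.

*The class $F^-$.* If $m_1=0$, then $F^-=(t-1)L+E_1$, and $h^1(F^-)=0$. Otherwise let $j$ be the largest index with $m_j=m_1$, and put $P=F-L+E_j$. This is a sorted permutation of $F^-$.

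If $j\le6$, then $P\cdot Q=F\cdot Q-1\ge0$. If $j>6$, then $F\cdot Q=2t-6m_1$ is positive and even, so $P\cdot Q=F\cdot Q-2\ge0$. Thus $P$ is dominant.

The class $P$ has degree $t-1$, its multiplicities lie in $[0,(t-1)/2]$, and $\delta(P)=\delta(F)-2\ge0$. By (6), $P\cdot C\ge n_6\,\delta(P)\ge0$ for every dominant exceptional $C$ of positive degree. Also $P\cdot E_r\ge0$. Lemmas 4.1 and 2.1 give $h^1(F^-)=h^1(P)=0$.

By (11), $V(F)$ has no higher cohomology. Therefore
$$\kappa(F)=3\chi(F)-\chi(F+L)=t(t+2)-\sum m_i(m_i+1).\qquad\blacksquare$$

### 7.2. Part (b)

We need two lemmas.

**Lemma 7.1.** *Let $D$ be an exceptional class or an effective nef class. If $D\cdot\beta\ge2$, then $D+\beta$ is E-nef.*

*Proof.* The statement is invariant under $G_1$. By Lemma 4.1(b), we may assume that $D$ meets $Q$ and the classes $E_i-E_{i+1}$ with $i\ge2$ nonnegatively. These classes are orthogonal to $\beta$, so the same holds for $D+\beta$.

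Let $\ell=L-E_1-E_2$. Since $\ell\cdot\beta=1$, we have $D\ne\ell$, and so $D\cdot\ell\ge0$. From $E_1-E_2=\ell+\beta$ we get
$$(D+\beta)\cdot(E_1-E_2)=D\cdot\ell+D\cdot\beta-2\ge0 .$$
Thus $D+\beta$ is dominant.

Let $C$ be a dominant exceptional class. By Proposition 4.3(a), $\beta\cdot C\ge0$. If $C\ne D$, then $D\cdot C\ge0$ as well. If $C=D$, then $(D+\beta)\cdot C=-1+D\cdot\beta>0$. Lemma 4.1 finishes the proof. ∎

**Lemma 7.2.** *We have $h^1(D+\beta)=0$ in each of the following cases.*

*(i) $D$ is exceptional and $D\cdot\beta\ge1$.*

*(ii) $D$ is effective and nef, $D\cdot\beta\ge2$, and (SHGH) holds on $X$.*

*Proof.* (i) We have $\delta(D+\beta)=0$. If $D\cdot\beta\ge2$, apply Lemmas 7.1 and 2.1.

Suppose that $D\cdot\beta=1$, and write $D=(d;n_1,\dots,n_r)$. Acting by $G_1$, we may assume that $n_2\ge\dots\ge n_r$ and $D\cdot Q\ge0$. The degree $d=2n_1-1$ is odd, hence positive, so all $n_i\ge0$.

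We claim that $D=\ell=L-E_1-E_2$. If not, then $D\cdot\ell\ge0$, which means $n_2\le n_1-1$. So $D$ is dominant. Apply (6) with $C=D$, $P=D+E_1$ and $M=n_1-1=(d-1)/2$. Since $\delta(P)=2$, we obtain
$$n_1-1=P\cdot D\ge d-n_6 .$$
This gives $n_6\ge n_1$, a contradiction.

Hence $D+\beta=E_1-E_2$. This class has $h^0=h^2=\chi=0$, and so $h^1=0$.

(ii) By Riemann–Roch and (SHGH),
$$\chi(D+\beta)=\chi(D)+D\cdot\beta-2\ge\chi(D)=h^0(D)>0 .$$
Since $h^2(D+\beta)=0$, the class $D+\beta$ is effective. It is E-nef by Lemma 7.1. An irreducible curve meeting an effective class negatively has negative self-intersection, and so is exceptional by (SHGH). Thus $D+\beta$ is nef, and (SHGH) gives $h^1(D+\beta)=0$. ∎

Now assume (SHGH) and $2m_1\ge t$, so that $F^+\cdot\beta=2m_1+2-t\ge2$. Let $\xi\in H^1(\beta)$ be the class of the extension (4). The connecting map of (11) is
$$H^0(F^+)\to H^1(F^++\beta),\qquad f\mapsto f\xi .$$
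Part (b) says that this map is zero. We may assume that $F^+$ is effective.

Successively remove irreducible curves that meet the remaining class negatively. Each is a fixed component, and each is exceptional by (SHGH). We obtain
$$|F^+|=|H|+N,$$
where $H$ is effective and nef, and $N$ is a sum of exceptional curves.

Since $H\cdot\beta+N\cdot\beta\ge2$, either some component $C$ of $N$ has $C\cdot\beta\ge1$, or $H\cdot\beta\ge2$. Put $D=C$ in the first case and $D=H$ in the second. Every $f\in H^0(F^+)$ factors as $f=f''f'$, with $f'\in H^0(D)$ and $f''\in H^0(F^+-D)$. By Lemma 7.2,
$$f'\xi\in H^1(D+\beta)=0.$$
Hence $f\xi=f''(f'\xi)=0$. This proves (b) and completes the proof of Theorem A. ∎

### 7.3. An example

Take the nine multiplicities $(48,33^3,32^3,24,16)$. Here $\alpha=98$, $h(98)=71$ and $h(99)=171$. The procedure gives
$$\begin{aligned}(98;48,33^3,32^3,24,16)&\to(66;32^2,24,17^3,16^3)\to(50;24^2,16^4,9^3)\\&\to(24;11^2,9^3,3^4)\to(14;6^2,4^3,3^3,0).\end{aligned}$$
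Part (a) applies to the last class, so $\kappa(F_{98})=14\cdot16-180=44$. By (2), $g_{99}=171-213+44=2$. These values agree with the resolution found for this example in [GHI1, Example A1.2.8].

## References

Statement numbers in [BGI], [GHI1] and [GHI2] refer to the arXiv versions.

[As] M.-G. Ascenzi, *The restricted tangent bundle of a rational curve in $\mathbb P^2$*, Comm. Algebra 16 (1988), 2193–2208.

[BI] E. Ballico and M. Idà, *On the minimal free resolution for fat point schemes of multiplicity at most 3 in $\mathbb P^2$*, arXiv:0710.1588.

[BGI] A. Bernardi, A. Gimigliano and M. Idà, *On parameterizations of plane rational curves and their syzygies*, arXiv:1507.02227.

[dF] T. de Fernex, *Negative curves on very general blow-ups of $\mathbb P^2$*, in Projective Varieties with Unexpected Properties, de Gruyter, 2005, 199–207.

[FHH] S. Fitchett, B. Harbourne and S. Holay, *Resolutions of fat point ideals involving eight general points of $\mathbb P^2$*, J. Algebra 244 (2001), 684–705.

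[GHI1] A. Gimigliano, B. Harbourne and M. Idà, *Betti numbers for fat point ideals in the plane: a geometric approach*, Trans. Amer. Math. Soc. 361 (2009), 1103–1127; arXiv:0706.2588.

[GHI2] A. Gimigliano, B. Harbourne and M. Idà, *On plane rational curves and the splitting of the tangent bundle*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 12 (2013), 587–621; arXiv:1102.1093.

[Go] A. L. Gorodentsev, *Exceptional bundles on surfaces with a moving anticanonical class*, Math. USSR-Izv. 33 (1989), 67–83.

[H1] B. Harbourne, *Complete linear systems on rational surfaces*, Trans. Amer. Math. Soc. 289 (1985), 213–226.

[H2] B. Harbourne, *The ideal generation problem for fat points*, J. Pure Appl. Algebra 145 (2000), 165–182.

[HHF] B. Harbourne, S. Holay and S. Fitchett, *Resolutions of ideals of quasiuniform fat point subschemes of $\mathbb P^2$*, Trans. Amer. Math. Soc. 355 (2003), 593–608.

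[Na] M. Nagata, *On rational surfaces II*, Mem. Coll. Sci. Univ. Kyoto Ser. A 33 (1960), 271–293.

[RS] Z. Ramos and A. Simis, *Homaloidal nets and ideals of fat points II: subhomaloidal nets*, arXiv preprint, April 2017.
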